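\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Val}{Val}
\newcommand{\pit}{\pi_1^{\mathrm t}}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}

\title{Constancy of tame covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite \'etale covers of a rigid analytic space which vary with a parameter. Achinger, H\"ubner, Lara and Stix recently defined the tame fundamental group of a rigid space, and left open its K\"unneth formula and its invariance under extensions of algebraically closed base fields. We prove both statements for all connected rigid spaces, in every characteristic and with no smoothness or compactness assumption. We also show that a connected family of covers, tame or not, is constant as soon as its members fall into finitely many isomorphism classes.
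\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wild ramification deprives the \'etale fundamental group of a rigid space of some of the simplest properties that one expects from topology. Let $k$ be an algebraically closed non-Archimedean field of residue characteristic $p>0$, let $\mathbb B$ be the closed unit disk over $k$, and consider the finite \'etale cover
$$z^p-z=xy$$
of $\mathbb B\times\mathbb B$. It is split over $\mathbb B\times\{0\}$ and connected over $\mathbb B\times\{1\}$. Hence the map $\pi_1(\mathbb B\times\mathbb B)\to\pi_1(\mathbb B)\times\pi_1(\mathbb B)$ is not an isomorphism. Moreover, if we give $y$ a value in a larger algebraically closed field $L$, with transcendental residue, we obtain a cover of $\mathbb B_L$ which is not defined over $k$.

All the residue field extensions of this cover are unramified. Its wild ramification lies at infinity in the special fibre. The following notion, due to Achinger, H\"ubner, Lara and Stix \cite{AHLS}, takes such ramification into account.

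\begin{defi}\label{tame}
A finite \'etale morphism $Z\to X$ of rigid spaces over $k$ is \emph{tame relative to $k$} if the following holds. For every rank one point $z\in Z$, with image $x\in X$, the extension of completed residue fields $\mathcal H(z)/\mathcal H(x)$ is tamely ramified with respect to every valuation ring $V$ of $\mathcal H(z)$ such that $k^\circ\subset V\subset\mathcal H(z)^\circ$.
\end{defi}

When $X$ is connected these covers form a Galois category, whose group $\pit(X/k)$ is a quotient of $\pi_1(X)$. We will use the following case of the main theorem of \cite{AHLS}.

\begin{thm}[Achinger--H\"ubner--Lara--Stix]\label{finite generation}
If $X$ is a connected, quasi-compact and quasi-separated rigid space over an algebraically closed field $k$, then $\pit(X/k)$ is topologically finitely generated.
\end{thm}

One then asks whether $\pit$ is free of the two defects described above. In \cite[\S 1]{AHLS}, the K\"unneth formula and the invariance under extension of the base field are named as aims for later work, and finite generation is singled out as a major input for the former. We prove both, and Theorem \ref{finite generation} is indeed our starting point.

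For proper schemes, the two properties are due to Grothendieck \cite[X, 1.7 and 1.8]{SGA1}. For the prime-to-$p$ fundamental group of open varieties, the K\"unneth formula was obtained in \cite[XIII]{SGA1} assuming resolution of singularities, and by Orgogozo \cite{Org} unconditionally. Landesman \cite{Lan} proved the invariance of the tame fundamental group of a normal variety. In non-Archimedean geometry, Lepage \cite{Lep} established both properties for the tempered fundamental group of smooth algebraic varieties in characteristic zero. These results concern algebraic varieties, whereas the spaces below need not be algebraic, even locally.

\subsection{Extension of the base field}

\begin{thm}\label{base change}
Let $X$ be a rigid space over $k$ and let $L$ be an algebraically closed non-Archimedean extension of $k$. The functor $Z\mapsto Z_L$ is an equivalence between the covers of $X$ which are tame relative to $k$ and the covers of $X_L$ which are tame relative to $L$. In particular, if $X$ is connected then
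$$\pit(X_L/L)\to\pit(X/k)$$
is an isomorphism.
\end{thm}

To prove this when $X$ is affinoid, we regard a cover of $X_L$ as the fibre, at a point $s$, of a family of covers of $X$ parametrized by an affinoid $S$. We compare this fibre with the fibres at the $k$-points which are close to $s$ in the constructible topology. Proposition \ref{tame locus} shows that, for a suitable family, tameness passes from $s$ to these points. Proposition \ref{split locus} shows that the property of being split passes from these points back to $s$. The second statement rests on the reduced fibre theorem of Bosch, L\"utkebohmert and Raynaud \cite{BLR}. The use of reduced fibres to follow connected components in a family goes back to Abbes--Saito \cite{AS} and Poineau \cite{Poi}.

\subsection{The K\"unneth formula}

Given a cover $Z$ of $X\times Y$ and $t\in Y(k)$, we write $Z_t$ for its restriction to $X\times\{t\}$.

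\begin{thm}\label{kunneth}
Let $X$ and $Y$ be connected rigid spaces over $k$.
\begin{enumerate}
\item The projections induce an isomorphism
$$\pit(X\times Y/k)\simeq\pit(X/k)\times\pit(Y/k).$$
\item The covers $Z$ of $X\times Y$ such that $Z_t$ is tame for every $t\in Y(k)$ are exactly those which come from finite continuous $\pit(X/k)\times\pi_1(Y)$-sets.
\item A cover as in (2) is tame as soon as its restriction to $\{x\}\times Y$ is tame for one point $x\in X(k)$.
\end{enumerate}
\end{thm}

Observe that (2) allows arbitrary wild ramification in the direction of $Y$, and that its hypothesis involves only the classical points of $Y$. Note also that $X$ and $Y$ are not assumed to be quasi-compact, so that Theorem \ref{finite generation} need not apply to them.

\subsection{Constancy of covers in families}

Theorem \ref{kunneth} reflects a property of all finite \'etale covers. A connected family of covers of a fixed space is either constant or has infinitely many non-isomorphic members.

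\begin{thm}\label{constancy}
Let $X$ and $Y$ be connected rigid spaces over $k$ and let $Z$ be a cover of $X\times Y$. The following are equivalent.
\begin{enumerate}
\item There exist connected covers $T\to X$ and $W\to Y$ such that $T\times W$ splits $Z$.
\item The covers $Z_t$, for $t\in Y(k)$, are all isomorphic.
\item The space $X$ is a union of affinoid open subsets $U$ such that, for each $U$, the covers $(Z_t)_{|U}$ with $t\in Y(k)$ fall into finitely many isomorphism classes.
\end{enumerate}
\end{thm}

\subsection{Notation}

From now on $k$ is any algebraically closed field which is complete for a non-trivial valuation of rank one. Its residue field $\tilde k$ has characteristic $p\geq0$. We fix $\varpi\in k$ with $0<|\varpi|<1$. The letter $L$ always denotes a complete algebraically closed extension of $k$ with a valuation of rank one.

A rigid space is an adic space locally of finite type over the base field, and connected spaces are non-empty. We write $\Sp(A)$ for $\Spa(A,A^\circ)$, and $A^{\circ\circ}$ for the set of topologically nilpotent elements of $A$. A \emph{cover} is a finite \'etale morphism, and \emph{tame} means tame relative to the base field. A cover of $X$ is \emph{split} if it is a disjoint union of copies of $X$. We say that $T\to X$ \emph{splits} $Z\to X$ if $Z\times_XT$ is a split cover of $T$.

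If a rigid space $X$ over $k$ is connected, or reduced, then so is $X_L$ (cf. \cite[\S 3]{Con}). A product of two connected rigid spaces over $k$ is connected, since any two of its $k$-points are joined by two slices.

\section{Tame covers}

In this section $K$ denotes either $k$ or $L$. Our goal is to express tameness by inequalities which are stable under small perturbations.

A cover of degree $d$ is tame if and only if the associated $S_d$-torsor is tame, because the residue fields of the torsor are composita of conjugates of residue fields of the cover. Hence we consider torsors under a finite group $G$, which need not be connected.

\subsection{Inertia}

Let $B$ be a $K$-affinoid algebra. We write $\Val(B/K)$ for the set of continuous valuations $v$ on $B$ such that $|c|_v\leq1$ for every $c\in K^\circ$. This is the space $\Spa(B,B^+)$, where $B^+$ is the integral closure of $K^\circ+B^{\circ\circ}$ in $B$. In particular it is quasi-compact \cite[Theorem 3.5]{Hu93}.

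\begin{defi}
Let $\sigma$ be a $K$-automorphism of $B$ of finite order. We say that $\sigma$ is \emph{inertial at} $v\in\Val(B/K)$ if, for all $a,b\in B$,
\begin{equation}\label{inertial}
|a|_v\leq|b|_v\neq0\quad\Longrightarrow\quad|\sigma(a)b-a\sigma(b)|_v<|b\sigma(b)|_v.
\end{equation}
\end{defi}

\begin{lem}\label{criterion}
The automorphism $\sigma$ is inertial at $v$ if and only if it fixes $v$ and acts trivially on the residue field of the valuation ring of $v$. A $G$-torsor $\Sp(B)\to\Sp(A)$ is tame if and only if no element of $G$ of order $p$ is inertial at a point of $\Val(B/K)$.
\end{lem}

When $p=0$ the last condition is empty and every cover is tame.

\begin{proof}
Assume \eqref{inertial}. Taking $a=0$, we see that $|b|_v\neq0$ implies $|\sigma(b)|_v\neq0$. Since $\sigma$ has finite order, it preserves the support $\mathfrak p$ of $v$, and so it acts on $\mathrm{Frac}(B/\mathfrak p)$. Condition \eqref{inertial} now says that $|\sigma(h)-h|_v<1$ for every element $h=a/b$ of the valuation ring. Thus $\sigma$ preserves this ring and acts trivially on its residue field. The converse follows by clearing denominators.

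The points $v$ of $\Val(B/K)$ correspond to the pairs $(z,V)$ of Definition \ref{tame}, where $z$ is the rank one generization of $v$. The field $\mathrm{Frac}(B/\mathfrak p)$ is dense in $\mathcal H(z)$, so $V$ and the valuation ring of $v$ have the same residue field. The extension $\mathcal H(z)/\mathcal H(x)$ is Galois, and its group is the stabilizer of $z$ in $G$. By the first assertion, the inertia group of $V$ consists of the elements of $G$ which are inertial at $v$. Finally, a Galois extension is tamely ramified at $V$ if and only if this group has no element of order $p$.
\end{proof}

\begin{rem}\label{pull back}
Let $B\to B'$ be a continuous $G$-equivariant homomorphism. If \eqref{inertial} holds for a valuation on $B'$, then it holds for its restriction to $B$. The converse is true when $B\to B'$ is surjective. It follows that tame covers remain tame under pull back and under extension of the base field. It also follows that tameness can be tested on the reduced irreducible components.
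\end{rem}

\subsection{Test sets}

Given $\sigma$ as above and $a,b\in B$, we set
\begin{align*}
U_\sigma(b)&:=\{\,|b|\geq1,\ |\sigma(b)|\leq|\varpi|\,\},\\
U_\sigma(a,b)&:=\{\,|b|\geq1,\ |\sigma(b)|\geq1,\ |a|\leq|b|,\ |\sigma(a)b-a\sigma(b)|\geq|b\sigma(b)|\,\}.
\end{align*}
We call these the \emph{test sets} for $\sigma$. They are defined in $\Spa(B,B^+)$ for any choice of $B^+$. They are finite intersections of rational subsets, and hence quasi-compact and open.

\begin{lem}\label{test sets}
\begin{enumerate}
\item The union of the test sets for $\sigma$ in $\Val(B/K)$ is the set of points at which $\sigma$ is not inertial.
\item A test set does not change if $a$ and $b$ are replaced by sufficiently close elements of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a point of $U_\sigma(a,b)$, the pair $(a,b)$ violates \eqref{inertial}. Next, if $\sigma$ is inertial at $v$, then it induces an increasing automorphism of finite order of the value group of $v$. Such an automorphism is the identity. Hence $|\sigma(b)|_v=|b|_v$ for all $b$, and $v\notin U_\sigma(b)$.

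Conversely, suppose that $(a,b)$ violates \eqref{inertial} at $v$. This remains true if we multiply both elements by $\varpi^{-n}$. Since $v$ is continuous, we can thus arrange that $|b|_v\geq1$, and that either $|\sigma(b)|_v=0$ or $|\sigma(b)|_v\geq1$. In the first case $v\in U_\sigma(b)$, and in the second $v\in U_\sigma(a,b)$.

(2) A small change in $a$ and $b$ alters each of
$$a,\quad b,\quad\sigma(b),\quad b\sigma(b),\quad\sigma(a)b-a\sigma(b)$$
by an element of $\varpi B^{\circ\circ}$. Such an element has value less than $|\varpi|$ at every continuous valuation. By the ultrametric inequality, the test sets are unaffected.
\end{proof}

\section{Constructibility in families}

A subset of a spectral space is \emph{constructible} if it is a finite Boolean combination of quasi-compact open subsets. These subsets form a basis of the constructible topology, which is compact and Hausdorff. We use the following theorem of Huber \cite[Theorem 4.1]{Hu93}: \emph{every non-empty constructible subset of a quasi-compact and quasi-separated rigid space over $k$ contains a $k$-point.}

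\subsection{Spreading out}

\begin{lem}\label{spreading}
Let $X$ be a $k$-affinoid space. Let $(R_{i,0})$ be a filtered system of flat $k^\circ$-algebras topologically of finite type, and put $S_i:=\Sp(R_{i,0}[1/\varpi])$. Suppose that the $\varpi$-adic completion of $\varinjlim R_{i,0}$ is an open and bounded valuation subring of $L$. Then the category of covers of $X_L$ is the $2$-colimit of the categories of covers of the spaces $X\times S_i$.
\end{lem}

\begin{proof}
Write $X=\Sp(A_0[1/\varpi])$, with $A_0$ flat and topologically of finite type over $k^\circ$. The ring $P:=\varinjlim A_0\ctens R_{i,0}$ is henselian along $\varpi$ and has no $\varpi$-torsion. Its completion satisfies $\widehat P[1/\varpi]=\mathcal O(X_L)$. For such a ring, base change is an equivalence between finite \'etale algebras over $P[1/\varpi]$ and over $\widehat P[1/\varpi]$ \cite[Proposition 5.4.53]{GR}. We conclude because finite \'etale algebras are of finite presentation.
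\end{proof}

We apply the lemma to two systems.
\begin{enumerate}
\item[(a)] For a finite subset $F\subset L^\circ$, let $R_{F,0}$ be the image of the homomorphism $k^\circ\langle T_c:c\in F\rangle\to L^\circ$ which sends $T_c$ to $c$. The union of these rings is $L^\circ$. Each $S_F$ is an integral affinoid and comes with an $L$-point $s$. Every $L$-point of a $k$-affinoid space factors through some $S_F$.
\item[(b)] Let $Y$ be a reduced rigid space and let $y\in Y$ be a point of any rank. Let $\Spa(L,L^+)\to Y$ be a geometric point over $y$, where $L$ is a completed algebraic closure of the residue field. We take the rings $\mathcal O(U)^\circ$, where $U$ runs through the affinoid \'etale neighbourhoods of this geometric point. Their completed colimit is $L^+$ (cf. \cite[\S 2.5]{Hu96}).
\end{enumerate}
If $\mathcal Z$ is a cover of $X\times S$ and $s\in S(L)$, we write $\mathcal Z_s$ for the induced cover of $X_L$. We also write $s$ for the underlying rank one point of $S$.

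\subsection{The tame locus}

\begin{prop}\label{tame locus}
Let $X$ be a $k$-affinoid space and let $Z\to X_L$ be a tame $G$-torsor. There exist a $k$-affinoid space $S$, a point $s\in S(L)$, a $G$-torsor $\mathcal Z\to X\times S$ with $\mathcal Z_s\simeq Z$, and a constructible subset $\Sigma\subset S$ containing $s$, such that $\mathcal Z_t$ is tame for every $k$-point $t$ of $\Sigma$.
\end{prop}

\begin{proof}
Write $Z=\Sp(B)$. By Lemma \ref{spreading}, the torsor $Z$ comes from a $G$-torsor $\mathcal Z_F$ over $X\times S_F$ for some $F$. As $F$ grows, the union of the images of the rings $\mathcal O(\mathcal Z_F)$ is dense in $B$.

Let $\sigma\in G$ have order $p$. By Lemmas \ref{criterion} and \ref{test sets}(1), the test sets for $\sigma$ cover $\Val(B/L)$. Finitely many of them suffice, by quasi-compactness. We choose such a finite family for each $\sigma$. By Lemma \ref{test sets}(2), after enlarging $F$ we can assume that all the chosen test sets are defined by elements of $\mathcal O(\mathcal Z_F)$. We fix this $F$, and write $S=S_F=\Sp(R)$ and $\mathcal Z=\mathcal Z_F=\Sp(\mathcal B)$.

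Let $\mathcal V$ be the set of continuous valuations on $\mathcal B$ which are at most $1$ on $R^\circ$. This is the spectral space $\Spa(\mathcal B,\mathcal B^+)$, where $\mathcal B^+$ is the integral closure of $R^\circ+\mathcal B^{\circ\circ}$. Let $\rho:\mathcal V\to S$ be the restriction map. The preimage of a rational subset is rational, so $\rho$ is continuous for the constructible topologies.

The elements of $\mathcal B$ chosen above define test sets in $\mathcal V$. Let $N_\sigma\subset\mathcal V$ be the complement of the union of those chosen for $\sigma$, and let $N:=\bigcup_\sigma N_\sigma$. The set $N$ is constructible. Hence $\rho(N)$ is compact, and therefore closed, in the constructible topology of $S$.

We claim that $s\notin\rho(N)$. It suffices to show that every $v\in\rho^{-1}(s)$ is the restriction of a point of $\Val(B/L)$, since for each $\sigma$ that point lies in one of the chosen test sets. Let $H$ be the completed residue field of $v$ and let $V\subset H$ be its valuation ring. Both $(H,V)$ and $(L,L^\circ)$ are valued extensions of $(\mathcal H(s),\mathcal H(s)^\circ)$. By amalgamation of valued fields, they embed over $\mathcal H(s)$ into a common valued field. Let $V'$ be the $\varpi$-adic completion of its valuation ring. Then $V'$ is a valuation ring and the maps $V\to V'$ and $L^\circ\to V'$ are local. They are injective, because each non-zero element of $V$ or of $L^\circ$ divides a power of $\varpi$. We obtain a continuous homomorphism
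$$B=\mathcal B\ctens_RL\to V'[1/\varpi],$$
which defines a point of $\Val(B/L)$ restricting to $v$. This proves the claim.

We can now choose a constructible set $\Sigma\ni s$ which does not meet $\rho(N)$. Let $t$ be a $k$-point of $\Sigma$. A point of $\Val(\mathcal O(\mathcal Z_t)/k)$ restricts to a point of $\rho^{-1}(t)$, which is not in $N$. So it lies in a test set for each $\sigma$ of order $p$. By Lemmas \ref{test sets}(1) and \ref{criterion}, the torsor $\mathcal Z_t$ is tame.
\end{proof}

\subsection{The split locus}

We use the reduced fibre theorem \cite[Theorem 2.1]{BLR}, combined with the existence of flat formal models \cite{BL}, in the following form.

\begin{thm}[Bosch--L\"utkebohmert--Raynaud]\label{reduced fibre}
Let $\mathcal Y\to S$ be a flat morphism of $k$-affinoid spaces whose fibres are geometrically reduced and equidimensional of a fixed dimension. There exist a quasi-compact and quasi-separated rigid space $S'$, a surjective \'etale morphism $S'\to S$, and a model $\mathfrak Y'\to\mathfrak S'$ of $\mathcal Y\times_SS'\to S'$ by admissible formal schemes, such that $\mathfrak Y'\to\mathfrak S'$ is flat and has geometrically reduced fibres.
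\end{thm}

\begin{prop}\label{split locus}
Let $X$ be a connected, reduced and equidimensional $k$-affinoid space. Let $S$ be a $k$-affinoid space, let $s\in S(L)$, and let $\Sigma\subset S$ be a constructible subset containing $s$. Let $\mathcal Z$ be a cover of $X\times S$ such that $\mathcal Z_t$ is split for every $k$-point $t$ of $\Sigma$. Then $\mathcal Z_s$ is split.
\end{prop}

\begin{proof}
Consider a connected component of $\mathcal Z_s$, and let $e$ be its degree over the connected space $X_L$. We must show that $e=1$. We may replace $S$ by any $S_F$ through which $s$ factors, and $\Sigma$ by its preimage. By Lemma \ref{spreading}, we can therefore assume that our component is $\mathcal Y_s$, for an open and closed subspace $\mathcal Y\subset\mathcal Z$. As $X\times S_F$ is connected, $\mathcal Y$ has constant degree $e$.

The morphism $\mathcal Y\to S$ is flat and its fibres are covers of base changes of $X$. Hence Theorem \ref{reduced fibre} applies, and gives $S'\to S$ and $\mathfrak Y'\to\mathfrak S'$. Since $L$ is algebraically closed, $s$ lifts to a point $s'\in S'(L)$.

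Let $E$ be the set of points of the special fibre $\mathfrak S'_{\tilde k}$ over which $\mathfrak Y'_{\tilde k}$ has a geometrically connected fibre. This set is constructible \cite[9.7.7]{EGA}. Hence so is its preimage $\mathrm{sp}^{-1}(E)\subset S'$ under the specialization map.

Let $K$ be $k$ or $L$, and let $u\in S'(K)$. We claim that $\mathcal Y_u$ is connected if and only if $u\in\mathrm{sp}^{-1}(E)$. The point $u$ extends to a morphism $\Spf(K^\circ)\to\mathfrak S'$. The pull back of $\mathfrak Y'$ is an admissible formal model of $\mathcal Y_u$. Its special fibre is a geometric fibre of $\mathfrak Y'_{\tilde k}$ over $\mathrm{sp}(u)$, and is therefore reduced. On a model with reduced special fibre, the formal functions are exactly the power-bounded functions on the generic fibre. In particular they include all idempotents. Thus the generic fibre and the special fibre have the same connected components, which proves the claim.

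Let $\Sigma'$ be the intersection of $\mathrm{sp}^{-1}(E)$ with the preimage of $\Sigma$ in $S'$. It is constructible, and by the claim it contains $s'$. By Huber's theorem it contains a $k$-point, whose image in $\Sigma$ we call $t$. Applying the claim again, we see that $\mathcal Y_t$ is connected. It is also open and closed in the split cover $\mathcal Z_t$. Hence $e=1$.
\end{proof}

\begin{rem}\label{galois descent}
Let $X$ be connected, and let $T\to X$ be a connected Galois cover with group $\Gamma$. Since $T_L$ is connected, a cover of $X_L$ which is split by $T_L$ has the form $(T_L\times\Phi)/\Gamma$ for a finite $\Gamma$-set $\Phi$. It is thus the base change of the cover $(T\times\Phi)/\Gamma$ of $X$. The latter is tame if $T$ is tame.
\end{rem}

\subsection{Extension of the base field}

\begin{proof}[Proof of Theorem \ref{base change}]
The functor preserves tameness by Remark \ref{pull back}. It is fully faithful, even on the category of all covers. Indeed, we may assume $X$ connected. Morphisms $Z_1\to Z_2$ then correspond to the connected components of degree one of the cover $\underline{\mathrm{Hom}}_X(Z_1,Z_2)$, and connected components stay connected over $L$. It remains to show that a tame cover $Z$ of $X_L$ descends to a tame cover of $X$.

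Suppose first that $X$ is a reduced and irreducible affinoid. Let $d$ be the degree of $Z$, let $G:=S_d$, and let $Z'$ be the tame $G$-torsor associated to $Z$. By Theorem \ref{finite generation}, there are finitely many continuous homomorphisms $\pit(X/k)\to G$. The intersection of their kernels defines a connected tame Galois cover $T\to X$ which splits every tame $G$-torsor over $X$. The affinoid $T$ is reduced and equidimensional.

We apply Proposition \ref{tame locus} to $Z'$ and obtain $S$, $s$, $\mathcal Z$ and $\Sigma$. For every $k$-point $t$ of $\Sigma$, the torsor $\mathcal Z_t$ is tame, and hence is split by $T$. Proposition \ref{split locus}, applied to the cover $\mathcal Z\times_XT$ of $T\times S$, shows that $T_L$ splits $Z'$. Therefore $T_L$ splits $Z$, and we conclude by Remark \ref{galois descent}.

Suppose next that $X$ is any affinoid, and let $X'$ be the disjoint union of its reduced irreducible components. The finite surjections $X'\to X$ and $X'_L\to X_L$ are of effective descent for covers \cite[IX, 4.7]{SGA1}. By the first case, the pull back of $Z$ to $X'_L$ comes from a tame cover of $X'$. By full faithfulness, its descent datum is also defined over $k$. Hence $Z$ comes from a cover of $X$, which is tame by Remark \ref{pull back}.

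In general, we descend $Z$ over each affinoid open subset of $X$. The resulting covers glue by full faithfulness.
\end{proof}

\section{Constancy of families of covers}

Theorems \ref{kunneth} and \ref{constancy} both follow from the next statement.

\begin{prop}\label{product}
Let $X$ and $Y$ be connected rigid spaces over $k$, and let $Z$ be a cover of $X\times Y$ which satisfies condition (3) of Theorem \ref{constancy}. Suppose that $Z_{y_0}$ is split for some $y_0\in Y(k)$. Then $Z\simeq X\times W$ for a cover $W$ of $Y$.
\end{prop}

\begin{proof}
Covers are insensitive to nilpotents, so we can assume that $Y$ is reduced.

\emph{Step 1.} We first treat the case where $X$ is a reduced and irreducible affinoid and the covers $Z_t$ fall into finitely many isomorphism classes. Choose a connected Galois cover $T\to X$ which splits all of them.

Let $y\in Y$, and choose a geometric point $\Spa(L,L^+)\to Y$ over $y$ as in (b) above. Let $S$ be an affinoid neighbourhood of $y$ and let $s\in S(L)$ be the induced point. We apply Proposition \ref{split locus} to the pull back of $Z$ to $T\times S$, with $\Sigma=S$. It shows that $T_L$ splits $Z_s$. By Remark \ref{galois descent}, we have $Z_s\simeq C(y)_L$ for a cover $C(y)$ of $X$. By Lemma \ref{spreading}, this isomorphism extends to an isomorphism
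$$Z_{|X\times U_y}\simeq C(y)\times U_y$$
over an affinoid \'etale neighbourhood $U_y$ of $y$.

The image of $U_y$ is an open neighbourhood of $y$ in $Y$. Each of its $k$-points $t$ lifts to a $k$-point of $U_y$, and so satisfies $Z_t\simeq C(y)$. If the images of $U_y$ and $U_{y'}$ meet, then they share a $k$-point, and hence $C(y)\simeq C(y')$. Since $Y$ is connected, all the covers $C(y)$ are isomorphic to $Z_{y_0}$. They are therefore split.

Fix $x_0\in X(k)$ and let $W$ be the restriction of $Z$ to $\{x_0\}\times Y$. Over $X\times U_y$, both $X\times W$ and $Z$ are split. So there is an isomorphism between them which is the identity over $\{x_0\}\times U_y$. For any rigid space $U$ over $Y$, there is at most one such isomorphism over $X\times U$, because $\{x_0\}\times U$ meets every connected component of $X\times U$. Hence our isomorphisms agree over the fibre products $U_y\times_YU_{y'}$. By \'etale descent they define an isomorphism $X\times W\simeq Z$.

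\emph{Step 2.} In the general case, let $(X_i)$ be the family of all reduced irreducible components of the affinoids in condition (3). Fix a trivialization
$$\tau:X\times\{1,\ldots,d\}\simeq Z_{y_0}.$$
By a \emph{marking} of a cover of $Y$, we mean a bijection of its fibre over $y_0$ with $\{1,\ldots,d\}$.

Step 1 provides covers $W_i$ of $Y$ and isomorphisms $\varphi_i:X_i\times W_i\simeq Z_{|X_i\times Y}$. Since $X_i$ is connected, there is a unique marking of $W_i$ for which $\varphi_i$ restricts to $\tau$ over $X_i\times\{y_0\}$. If $X_i$ and $X_j$ share a $k$-point $x$, then restricting $\varphi_j^{-1}\circ\varphi_i$ to $\{x\}\times Y$ gives an isomorphism of marked covers $W_i\simeq W_j$. As $X$ is connected, any two of the $X_i$ are joined by a finite chain in which consecutive members share a $k$-point. Thus we can identify all the $W_i$ with a single marked cover $W$.

Over $(X_i\times_XX_j)\times Y$, the isomorphisms $\varphi_i$ and $\varphi_j$ agree along the slice at $y_0$. This slice meets every connected component, so they agree everywhere. Morphisms of covers glue along finite closed coverings \cite[IX, 4.7]{SGA1} and along open coverings. Hence the $\varphi_i$ glue, first over each of the given affinoids and then over $X$, to an isomorphism $X\times W\simeq Z$.
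\end{proof}

\begin{proof}[Proof of Theorem \ref{constancy}]
Assume (1). We may take $T$ and $W$ to be Galois, with groups $\Gamma$ and $\Gamma'$. Then $Z=(T\times W\times\Phi)/(\Gamma\times\Gamma')$ for a finite $\Gamma\times\Gamma'$-set $\Phi$. Every $Z_t$ is isomorphic to $(T\times\Phi)/\Gamma$, so (2) holds. It is clear that (2) implies (3).

Assume (3). Choose $y_0\in Y(k)$ and a connected cover $T\to X$ which splits $Z_{y_0}$. The pull back of $Z$ to $T\times Y$ satisfies (3), for the preimages of the given affinoids. By Proposition \ref{product}, it has the form $T\times W_0$. If $W$ is a connected cover of $Y$ which splits $W_0$, then $T\times W$ splits $Z$.
\end{proof}

\subsection{The K\"unneth formula}

\begin{proof}[Proof of Theorem \ref{kunneth}]
We use base points $x_0\in X(k)$ and $y_0\in Y(k)$. The inclusions of the two slices through $(x_0,y_0)$ show that the map
$$\pi_1(X\times Y)\to\pi_1(X)\times\pi_1(Y)$$
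is surjective. Hence so is the map in (1).

Let $Z$ be a cover of $X\times Y$ such that $Z_t$ is tame for all $t\in Y(k)$. Choose a connected tame Galois cover $T\to X$ which splits $Z_{y_0}$. Let $U\subset T$ be a connected affinoid open subset. The pull backs of the $Z_t$ to $U$ are tame and have the same degree. By Theorem \ref{finite generation}, they fall into finitely many isomorphism classes. Proposition \ref{product} now gives
$$Z\times_XT\simeq T\times W_0$$
for a cover $W_0$ of $Y$. Let $W$ be the smallest connected Galois cover of $Y$ which splits $W_0$. Then $T\times W$ splits $Z$, so $Z$ comes from a finite $\pit(X/k)\times\pi_1(Y)$-set. Conversely, if $Z$ comes from such a set, then every $Z_t$ is split by a tame cover of $X$, and is therefore tame. This proves (2).

Every $x\in X(k)$ lifts to $T(k)$, so the restriction of $Z$ to $\{x\}\times Y$ is isomorphic to $W_0$. If this restriction is tame for one $x$, then $W$ is tame. The cover $T\times W$ of $X\times Y$ is then tame, being a fibre product of pull backs of tame covers. Since it splits $Z$, the cover $Z$ is tame. This proves (3).

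Lastly, let $Z$ be any tame cover of $X\times Y$. All its slices are tame by Remark \ref{pull back}. We have just seen that $Z$ is then split by $T\times W$ with $T$ and $W$ tame. Hence the map in (1) is injective.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The tame fundamental group of a connected rigid analytic group over $k$ is commutative.
\item Let $f:X\times Y\to X'$ be a morphism of rigid spaces over $k$, with $X$ and $Y$ connected, and let $Z$ be a tame cover of $X'$. The covers $f(-,t)^*Z$ of $X$, for $t\in Y(k)$, are all isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\Pi$ be the tame fundamental group based at the identity. By Theorem \ref{kunneth}(1), the group law induces a homomorphism $\Pi\times\Pi\to\Pi$ which is the identity on each factor. The two factors commute, so $\Pi$ is commutative.

(2) The cover $f^*Z$ of $X\times Y$ is tame. By Theorem \ref{kunneth}(1) it satisfies condition (1) of Theorem \ref{constancy}, and hence condition (2).
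\end{proof}

\end{document}
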